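\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QED}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{On the absorption time and the exact law of the one-dimensional sandpile process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maes, Redig, Saada and Van Moffaert constructed the abelian sandpile process on $\Z$ and proved that it is absorbed in the full configuration by time $14$. We determine the absorption time of every initial configuration. It is deterministic, at most one, and equal to a lower Ces\`aro density of the non-critical sites. For product initial measures we find the law at every earlier time in closed form, which yields critical exponents and a scaling limit. Finally, convergence in a finite time, which was expected to persist in higher dimensions, is shown to fail in every dimension $d\geq 2$.
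\end{abstract}

\section{Introduction.}
In the abelian sandpile model \cite{BTW,Dhar}, grains are dropped at random on a finite graph. A site whose height exceeds a threshold passes one grain to each neighbour, and this is repeated until all heights are again admissible. Since one grain can rearrange an arbitrarily large region, it is not obvious what the dynamics should mean on an infinite lattice.

For the lattice $\Z$, with heights $1$ and $2$ and additions at rate one at every site, an answer was given by Maes, Redig, Saada and Van Moffaert \cite{MRSV}. They built a Markov process by monotone approximation. Their main result (Theorem 5.1 there) says that all heights equal $2$ from a finite time $T$ on, whatever the initial configuration, and their proof gives $T=14$. They asked from which configurations the process is right-continuous at time zero. They also expressed the expectation that equilibrium is reached in a finite time in higher dimensions as well.

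The closest later results concern the stabilization of translation invariant measures. On $\Z$, an ergodic measure is stabilizable if its mean height is below $2$ and is not if its mean height is above $2$, see \cite{MQ,FR}. Fey, Meester and Redig \cite{FMR} settled the borderline case for product measures, and proved that stabilization conserves the density. Fey, Levine and Wilson \cite{FLW} computed the limiting density on a long interval. These results already point to $1$ as the best value of $T$. They do not treat individual initial configurations, and they do not give the law of the stabilized configuration.

In the present paper we do both. Call a site of height one a {\it hole}. We prove that the process started from $\eta$ is absorbed exactly at time
\begin{equation}\label{tau}
\tau(\eta)=\liminf_{|x|\to\infty}\ \frac{2}{x^2}\sum_{y\ {\rm between}\ 0\ {\rm and}\ x}|x-y|\,(2-\eta(y)),
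\end{equation}
with no hypothesis on $\eta$. This also answers the question on right-continuity. Next we solve the process started from a product measure, and more generally we find the law of the stabilization of any subcritical i.i.d.\ sandpile on $\Z$. The gaps between holes form an explicit one-dependent compound Poisson sequence. For instance, starting from all heights equal to one, two given neighbours are both holes at time $t\le 1$ with probability $(1-t)e^{-t-t^2/2}$. Lastly we disprove the expectation about higher dimensions: for $d\geq2$, the law at any finite time is singular with respect to the stationary measure.

Our starting point is the least action principle of \cite{FLP}, which on $\Z$ turns stabilization into the computation of an integer-valued convex minorant. Related piecewise linear functions occur in the tropical sandpile \cite{Shk}. Real convex minorants of integrated random processes are familiar from the Burgers equation and from sticky particles. There, Carraro and Duchon \cite{CD} and Bertoin \cite{Ber} found a structure of independent increments, and Vysotsky \cite{Vys} obtained a continuous relative of the formula just quoted. These works guided our solution, although we use none of their theorems. The lattice requires a separate argument, for which we adapt Spitzer's cyclic method \cite{Spi}; see \cite{AP} for its application to faces of random walks, and \cite{BDK} for cyclic shifts and areas modulo $n$. In higher dimensions we use the toppling invariants of \cite{DRSV}, in the summable form studied in \cite{SV,HJL}.

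Section 2 contains the definitions. In Section 3 we represent the process of \cite{MRSV} through convex minorants. Section 4 is devoted to the absorption time, Section 5 to the exact law and the critical behaviour, and Section 6 to higher dimensions.

\section{Definitions.}
\subsection{Configurations.}
We write $\N=\{0,1,\ldots\}$ and $\Omega=\{1,2\}^{\Z}$. The constant configurations are $\hat 1$ and $\hat 2$, and $\Omega_f$ is the set of configurations with finitely many twos. The indicator of the site $x$ is $e_x$, and
$\Delta f(x)=f(x+1)+f(x-1)-2f(x)$. A function on $\Z$ is convex if $\Delta f\geq0$.

A {\it height function} is a map $\sigma:\Z\to\{1,2,3,\ldots\}$. Its {\it potential} $F_\sigma$ is the solution of $\Delta F_\sigma=2-\sigma$ with $F_\sigma(0)=F_\sigma(1)=0$, that is,
\begin{equation}\label{pot}
F_\sigma(x)=\begin{cases}\sum_{y=1}^{x}(x-y)(2-\sigma(y)),& x\geq1,\\[1mm]
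\sum_{y=x}^{0}(y-x)(2-\sigma(y)),& x\leq 0.\end{cases}
\end{equation}
Thus (\ref{tau}) reads $\tau(\eta)=\liminf_{|x|\to\infty}2F_\eta(x)/x^2$. Since $0\le F_\eta(x)\leq x(x-1)/2$, we have $0\le\tau(\eta)\le1$. If the holes of $\eta$ have densities $\rho_-$ and $\rho_+$ on the two half-lines, then $\tau(\eta)=\min(\rho_-,\rho_+)$.

\subsection{Stabilization.}
Let $\Lambda$ be a finite interval. Topple the sites of $\Lambda$ of height at least $3$ until there are none, and let $u_\Lambda(x)$ count the topplings at $x$. Let $\theta_\Lambda(\sigma)$ equal $\sigma+\Delta u_\Lambda$ on $\Lambda$ and $1$ elsewhere. The order of the topplings is irrelevant \cite{Dhar}. The {\it least action principle} \cite[Section 2]{FLP} states that
\begin{equation}\label{lap}
v:\Z\to\N,\quad \sigma+\Delta v\leq2\ \mbox{ on }\Lambda\qquad\Longrightarrow\qquad v\geq u_\Lambda .
\end{equation}
In particular $u_\Lambda$ increases, as $\Lambda\uparrow\Z$, to a limit $u$. The inequality $u(x\pm1)\leq 2u(x)+1$ shows that $u$ is either finite everywhere or infinite everywhere. In the first case $\sigma$ is called {\it stabilizable}. We put
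\begin{equation}
\theta(\sigma)=\begin{cases}\sigma+\Delta u&\mbox{if $\sigma$ is stabilizable,}\\ \hat2&\mbox{otherwise.}\end{cases}
\end{equation}
Call $v:\Z\to\N$ {\it stabilizing} if $\sigma+\Delta v\leq 2$ on $\Z$. By (\ref{lap}), $\sigma$ is stabilizable if and only if a stabilizing function exists, and $u$ is then the smallest one.

Let $T_i\eta=\theta(\eta+e_i)$. If $i$ is a hole, $T_i$ fills it. If $l<i<r$, where $l$ and $r$ are consecutive holes, then each $x\in(l,r)$ topples $\min(x-l,r-x,i-l,r-i)$ times. This makes $(i-l)(r-i)$ topplings in all, and
\begin{equation}\label{Ti}
T_i\eta=\eta+e_l+e_r-e_{l+r-i}.
\end{equation}
The same rule holds in $\Lambda$, the sites outside $\Lambda$ being permanent holes.

\subsection{The sandpile process.}
Let $N_t(x)$, $x\in\Z$, be independent Poisson processes of rate one. The {\it finite volume sandpile process} (FVSP) is $\eta^\Lambda_t=\theta_\Lambda(\eta+N_t)$. It is the Markov chain in which each site of $\Lambda$ receives grains at rate one.

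The infinite volume process is defined in \cite[Section 3]{MRSV} as follows. Let $S_n(t)$ be the semigroup of the non-explosive chain on $\Omega_f$ which applies $T_i$ at rate one whenever $i$ has height two or $|i|\leq n$. For increasing local $f$,
\begin{equation}\label{St}
S(t)f(\eta)=\lim_{n\uparrow\infty}\ \lim_{\eta'\in\Omega_f,\ \eta'\uparrow\eta}S_n(t)f(\eta').
\end{equation}
Such $f$ span the local functions, so (\ref{St}) determines the transition probabilities. The {\it sandpile process} is the corresponding Markov process.

\section{Poisson representation in infinite volume.}
\subsection{Convex minorants.}
\begin{lemma}\label{minorant}
Let $\sigma$ be a height function and $F=F_\sigma$.
\begin{enumerate}
\item If $\liminf_{|x|\to\infty}F(x)/|x|=-\infty$, then $\sigma$ is not stabilizable.
\item If $F(x)/|x|\to+\infty$, then $\sigma$ is stabilizable and $u$ has infinitely many zeros on both half-lines. With $F^*(s)=\max_{x\in\Z}(sx-F(x))$, the holes of $\theta(\sigma)$ are the sites
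\begin{equation}\label{holes}
Y_k=F^*(k+1)-F^*(k),\qquad k\in\Z,
\end{equation}
and $Y_k<Y_{k+1}$ for all $k$.
\end{enumerate}
\end{lemma}
{\bf Proof:} An integer function $v$ is stabilizing if and only if $F-v$ is a convex minorant of $F$. A convex function lies above an affine one, which gives point 1.

In case 2, each line $kx-F^*(k)$, $k\in\Z$, is an integer-valued convex minorant of $F$. So $\sigma$ is stabilizable, and $C=F-u$ is the greatest such minorant. From $kx-F^*(k)\leq C(x)\leq F(x)$ we get $C^*(k)=F^*(k)$, and $u=0$ at every maximizer of $kx-F(x)$. These maximizers tend to $\pm\infty$ with $k$.

The increments of $C$ tend to $\pm\infty$ at $\pm\infty$, and $\Delta C=2-\theta(\sigma)$ takes values in $\{0,1\}$. Hence for each $k$ there is exactly one site where the increment passes from $k$ to $k+1$, and these sites are the holes, in increasing order. The maxima defining $C^*(k)$ and $C^*(k+1)$ are both attained at that site, so it equals $C^*(k+1)-C^*(k)$.\QED

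\begin{lemma}\label{flow}
For every height function $\sigma$ and every $\omega\in\N^\Z$ we have $\theta(\theta(\sigma)+\omega)=\theta(\sigma+\omega)$.
\end{lemma}
{\bf Proof:} A stabilizing function $v$ for $\sigma+\omega$ is stabilizing for $\sigma$. If $\sigma$ is stabilizable, it follows that $v\geq u$, and $v\mapsto v-u$ is a bijection onto the stabilizing functions for $\theta(\sigma)+\omega$. This proves the claim in that case. If $\sigma$ is not stabilizable, neither is $\sigma+\omega$. It remains to see that $\theta(\hat2+\omega)=\hat2$. For $\omega\neq0$ the potential of $\hat2+\omega$ is concave and not affine, so it has no convex minorant.\QED

\subsection{The limit of the FVSP.}
\begin{lemma}\label{zeroone}
Fix $\eta\in\Omega$ and $t>0$. One of the two cases of Lemma \ref{minorant} holds for $\sigma=\eta+N_t$ with probability one.
\end{lemma}
{\bf Proof:} Let $\alpha=\liminf_{x\to+\infty}F_\sigma(x)/x$. By (\ref{pot}), for every $K$ we can write $\alpha=\alpha_K-\sum_{y=1}^KN_t(y)$, with $\alpha_K$ a function of $(N_t(y))_{y>K}$. So $\{\alpha=+\infty\}$ and $\{\alpha=-\infty\}$ are tail events. Moreover, for real $a$, the probability that $a\leq\alpha<a+1$ is at most the largest atom of the Poisson law of mean $Kt$, which tends to zero. Hence $\alpha$ is almost surely constant and infinite. The left half-line is treated in the same way.\QED

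\begin{lemma}\label{limit}
For all $\eta$, $t$ and $x$, $\eta_t^\Lambda(x)\to\theta(\eta+N_t)(x)$ in probability as $\Lambda\uparrow\Z$.
\end{lemma}
{\bf Proof:} On the event that $\eta+N_t$ is stabilizable this follows from $u_\Lambda\uparrow u$. By Lemma \ref{zeroone} we may therefore assume that $t>0$ and that $u\equiv\infty$ almost surely. We take $x=0$ and show that $p_\Lambda=\PP(\eta^\Lambda_t(0)=1)\to0$.

Fix an interval $I\ni0$, and let $B_\Lambda$ be the event that $\eta_t^\Lambda$ has at least two holes in $I\subset\Lambda$. If $a<b$ are such holes and $u_\Lambda\geq1$ on $I$, then $v=u_\Lambda-1_{[a,b]}$ contradicts (\ref{lap}). Thus $\PP(B_\Lambda)\to0$.

Outside $B_\Lambda$, there is at most one $i\in I$ for which adding a grain at $i$ to $\eta_t^\Lambda$ leaves a hole at the origin. Indeed, by (\ref{Ti}) there is at most one such $i$ if the origin has height two, and there is none if the origin is the only hole in $I$. The Poisson identity $\E[N_t(i)\phi(N_t)]=t\,\E\phi(N_t+e_i)$ now gives
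\[
\E\Big[\sum_{i\in I}N_t(i);\ \eta^\Lambda_t(0)=1\Big]\leq t+t|I|\,\PP(B_\Lambda).
\]
By the Cauchy--Schwarz inequality the left side is at least $t|I|p_\Lambda-\sqrt{t|I|}$. So $\limsup p_\Lambda\leq|I|^{-1}+(t|I|)^{-1/2}$, and $I$ is arbitrary.\QED

\subsection{Identification of the process.}
\begin{proposition}\label{version}
The process $\eta_t=\theta(\eta+N_t)$, $t\geq0$, is a version of the sandpile process started from $\eta$. The probability $\PP(\eta_t(0)=1)$ is a non-increasing function of $\eta$.
\end{proposition}
{\bf Proof:} By Lemma \ref{flow}, $\eta_{t+s}=\theta(\eta_t+N_{t+s}-N_t)$, so the process is Markov. By Lemma \ref{limit} it is enough to show that $S(t)f(\eta)=\lim_\Lambda\E f(\eta_t^\Lambda)$ for increasing local $f$, and that the FVSP is monotone.

We use the couplings of \cite[Section 3]{MRSV}, written in terms of the set $A$ of holes. Put $b_j(A)=A\setminus\{j\}$ and
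\[
m_j(A)=\{j\}\cup\{x\in A:\mbox{ the closed segment from $j$ to $x$ meets }A\setminus\{x\}\}.
\]
Both maps are increasing in $A$. If $j\in A$, then $m_j(A)=A$. If $j$ lies strictly between consecutive holes $l<r$, then $m_j$ acts as $T_{l+r-j}$, and $j\mapsto l+r-j$ permutes $(l,r)$. Attach independent clocks of rate one to all the $m_j$ and $b_j$. The chain with semigroup $S_n(t)$ is obtained by obeying all clocks except those of the $b_j$ with $|j|>n$. The FVSP is obtained by obeying all clocks and restoring the holes of $\Z\setminus\Lambda$ after each step. In particular the FVSP is monotone.

Start the first chain from $\eta'\in\Omega_f$ with $\eta'\le\eta$, and the FVSP from $\eta$. If $\Lambda\subset[-n,n]$ and $\eta'=\eta$ on $\Lambda$, every step keeps the FVSP below the first chain. Hence $\E f(\eta^\Lambda_t)\leq S(t)f(\eta)$.

Conversely, fix $n$ and $\eta'$. As long as all twos of the first chain lie in $\Lambda$, every step keeps it below the FVSP. By non-explosion, this is the case up to time $t$ with probability tending to one as $\Lambda\uparrow\Z$. So $S_n(t)f(\eta')\leq\liminf_\Lambda\E f(\eta_t^\Lambda)$, and (\ref{St}) concludes the proof.\QED

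From now on $\eta_t$ denotes this version. It is defined for all initial configurations on one probability space.

\section{Absorption time.}
\begin{theorem}\label{absorption}
\begin{enumerate}
\item Almost surely, the following holds for all $\eta\in\Omega$ at once. For every $t>\tau(\eta)$ we have $\eta_t=\hat2$. For every $t<\tau(\eta)$, $\eta_t$ has infinitely many holes on both half-lines.
\item If $\eta$ is drawn, independently of $N$, from a translation invariant ergodic measure with density of holes $\rho$, then $\PP(\eta_t(0)=1)=\max(\rho-t,0)$. Moreover, for all $t\geq0$,
\begin{equation}\label{sharp}
\max_{\eta\in\Omega}\PP(\eta_t(0)=1)=\max(1-t,0).
\end{equation}
\item Fix $\eta$ with $\tau=\tau(\eta)>0$, and put $D(x)=F_\eta(x)-\tau x^2/2$. Then $\PP(\eta_\tau=\hat2)$ is zero or one. It is one if $\liminf_{|x|\to\infty} D(x)/|x|^{3/2}<\infty$. It is zero if $D(x)\geq|x|^\beta$ for some $\beta>3/2$ and all large $|x|$.
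\end{enumerate}
\end{theorem}
{\bf Proof:} 1. Almost surely, the averages of $N_t$ over $[1,y]$ and over $[-y,0]$ tend to $t$ for every rational $t$, and then by monotonicity for every $t$. On this event (\ref{pot}) gives, for all $\eta$ and $t$,
\[
F_{\eta+N_t}(x)=F_\eta(x)-tx^2/2+o(x^2).
\]
Hence $\liminf 2F_{\eta+N_t}(x)/x^2=\tau(\eta)-t$, and Lemma \ref{minorant} applies.

2. Here $\tau(\eta)=\rho$ almost surely, which settles $t>\rho$. Stabilization preserves the mean height of any translation invariant measure that is almost surely stabilizable \cite[Lemma 2.10]{FMR}. Since $\eta+N_t$ has mean height $2-\rho+t$, this settles $t<\rho$. At $t=\rho$ the law of $\eta+N_t$ is ergodic, so it is stabilizable with probability zero or one. In the first case $\eta_t=\hat2$ by definition, and in the second case by conservation of the mean. By Proposition \ref{version} the maximum in (\ref{sharp}) is attained at $\hat1$, for which $\rho=1$.

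3. The zero-one law follows from Lemmas \ref{minorant} and \ref{zeroone}. Write
\[
F_{\eta+N_\tau}(x)=D(x)+\tau x/2-G(x),
\]
where $G(x)=\sum_{y=1}^x(x-y)(N_\tau(y)-\tau)$ for $x\geq1$, and similarly for $x\le0$. Suppose that $D(x_k)\leq M|x_k|^{3/2}$ with $|x_k|\to\infty$. Since $G(x)/|x|^{3/2}$ converges in law to a centered Gaussian of variance $\tau/3$, the events $\{F_{\eta+N_\tau}(x_k)\leq-|x_k|^{3/2}\}$ have probabilities bounded away from zero for large $k$. Infinitely many of them occur with positive probability, so the first case of Lemma \ref{minorant} holds almost surely. On the other hand $G(x)=o(|x|^\beta)$ almost surely for $\beta>3/2$, by the law of the iterated logarithm for the partial sums of $N_\tau-\tau$. So the last hypothesis puts us in the second case.\QED

The {\it decent} configurations of \cite[Section 4]{MRSV} are those in which the $n$-th hole on either side lies at distance $O(n)$ from the origin. Equivalently, the holes have positive lower density on both half-lines. It is on this set that the process is related in \cite{MRSV} to its formal generator. The next result shows that the set cannot be enlarged, apart from the fixed point $\hat2$, and it answers Remark 1 of \cite[Section 3.4]{MRSV}.

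\begin{corollary}
We have $\tau(\eta)>0$ if and only if $\eta$ is decent. For local $f$, the limit of $S(t)f(\eta)$ as $t\downarrow0$ is $f(\eta)$ if $\eta$ is decent, and $f(\hat2)$ otherwise. The process has a c\`adl\`ag version if and only if $\eta_{\tau(\eta)}=\hat2$ almost surely.
\end{corollary}
{\bf Proof:} If $c(x)$ counts the holes in $[1,x]$, then $\frac x2\,c(\lfloor x/2\rfloor)\leq F_\eta(x)\leq x\,c(x)$, and likewise on the left. This gives the first statement.

Let $t<\tau=\tau(\eta)$. By Lemma \ref{minorant}, any finite set lies between two sites $a<b$ which do not topple in the stabilization of $\eta+N_t$. They do not topple for $\eta+N_s$, $s\leq t$, either. So on $(a,b)\times[0,t]$ the process coincides with the FVSP in $(a,b)$, and with the FVSP in every larger interval. The paths are therefore c\`adl\`ag on $[0,\tau)$. In the FVSP a site jumps from $2$ to $1$ at rate at most one. By Fatou's lemma each site then makes finitely many jumps in $[0,\tau)$, so the left limit at $\tau$ exists. After $\tau$ the path equals $\hat2$. The remaining statements follow, since a right-continuous version is right-continuous in probability at $\tau$.\QED

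{\bf Remark.} Both alternatives in point 3 of the theorem occur for each $\tau\in(0,1)$. Take a symmetric configuration with $c(y)=\tau y+O(1)$ for the first, and with $c(y)=\tau y+y^{3/4}+O(1)$ for the second. When $D$ satisfies neither condition in point 3, we do not give a deterministic test for the state at the single instant $\tau$.

\section{The law before absorption.}
Let $\omega(x)$, $x\in\Z$, be i.i.d.\ with values in $\N$ and mean less than one. The potential of $\hat1+\omega$ grows quadratically, so $\theta(\hat1+\omega)$ has infinitely many holes on both sides. Its law is translation invariant. It is therefore determined by the law of the gaps between consecutive holes, given that the origin is a hole. For integers $0\leq j<n$ put
\begin{equation}\label{wnj}
w(n,j)=\frac1n\,\PP\Big(\sum_{i=1}^n\omega(i)=n,\quad\sum_{i=1}^n i\,(1-\omega(i))\equiv j \bmod n\Big).
\end{equation}
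The proof of the following theorem is completed in Section 5.2.

\begin{theorem}\label{law}
Let $\Pi_k(n,j)$, for $k\in\Z$ and $0\leq j<n$, be independent Poisson variables with means $w(n,j)$. Given that the origin is a hole of $\theta(\hat1+\omega)$, the sequence of gaps is distributed as
\begin{equation}\label{gaps}
g_k=1+\sum_{0\leq j<n}\big[\,j\,\Pi_k(n,j)+(n-j)\,\Pi_{k+1}(n,j)\big],\qquad k\in\Z.
\end{equation}
In particular this describes $\eta_t$, for $t<\rho$, when the initial measure is the product measure with density of holes $\rho$. In that case
\begin{equation}\label{wrho}
w(n,j)=\frac{\PP(\Sigma_n=n)-q^n}{n^2}+\frac{q^n}{n}\,1_{\{j=0\}},
\end{equation}
where $q=(1-\rho)e^{-t}$ and $\Sigma_n$ is the sum of independent Binomial$(n,1-\rho)$ and Poisson$(nt)$ variables.
\end{theorem}

The argument rests on one observation. Let $h:\Z\to\Z$ satisfy $\Delta h\leq1$, and let $x$ minimize $h(x)-sx$. Then
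\begin{equation}\label{star}
h(x)-h(x-1)\ \leq\ s\ \leq\ h(x+1)-h(x)\ \leq\ h(x)-h(x-1)+1 .
\end{equation}
In particular $h(x)=h(x-1)$ if $0<s<1$. If $s=0$, then $h(x)=h(x-1)$ or $h(x+1)=h(x)$.

\subsection{Arches.}
A {\it word} is a finite sequence $v=(v_0,\ldots,v_{n-1})$ in $\N$. Its length is $|v|=n$ and its weight is $P(v)=\prod_i\PP(\omega(0)=v_i)$. Define $f_v$ on $[-1,n]$ by $f_v(-1)=f_v(0)=0$ and $\Delta f_v(i)=1-v_i$. Note that $\sum_iv_i=n$ if and only if $f_v(n)=f_v(n-1)$.

For rational $s\in[0,1)$, we call $v$ an {\it $s$-arch} if
\[
\sum_iv_i=n,\qquad f_v(i)\geq si\ \mbox{ for }0\leq i\leq n,\qquad f_v(n)=sn .
\]
The empty word is an $s$-arch for every $s$. Let $\Phi_s(y)=\sum P(v)y^{|v|}$, the sum running over all $s$-arches.

\begin{lemma}\label{cyclic}
As formal power series,
$\Phi_s(y)=\exp\big(\sum_{n\geq1:\,ns\in\Z}w(n,ns)\,y^n\big)$.
\end{lemma}
{\bf Proof:} A {\it break} of an $s$-arch $v$ is an $i\in[1,n]$ with $f_v(i)=si$ and $f_v(i)=f_v(i-1)$. Let $r(v)$ be the number of breaks. A concatenation of $s$-arches is an $s$-arch, and an $s$-arch splits at $i\geq 1$ into two $s$-arches exactly when $i$ is a break. So $v$ factors uniquely into $r(v)$ arches having one break each. If $Q$ is the generating function of the latter, then $\Phi_s=1/(1-Q)$, and
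\begin{equation}\label{log}
\log\Phi_s(y)=\sum_{r\geq1}\frac{Q(y)^r}{r}=\sum_{v\ {\rm nonempty}\ s\mbox{\scriptsize-arch}}\frac{P(v)}{r(v)}\,y^{|v|}.
\end{equation}

Fix $n$ with $ns\in\Z$. Let $\mathcal B$ be the set of words of length $n$ and sum $n$ with $f_v(n)\equiv ns \bmod n$. It contains the $s$-arches of length $n$. Since $f_v(n)=\sum_i(n-i)(1-v_i)$, reading the word backwards shows that $\mathcal B$ has total weight $n\,w(n,ns)$.

Extend a word $v$ of length $n$ periodically to $\Z$. If its sum is $n$, the extended $f_v$ satisfies $f_v(x+n)=f_v(x)+f_v(n)$. Hence $v\in\mathcal B$ if and only if $\Delta h=1-v$ has an integer solution for which $h(x)-sx$ is $n$-periodic. So $\mathcal B$ is invariant under rotations. The rotation of $v\in\mathcal B$ that starts at $x$ is associated with the function
\[
i\mapsto h(x+i)-h(x)-(h(x)-h(x-1))\,i .
\]
It is an $s$-arch if and only if $x$ minimizes $h(x)-sx$ and $h(x)=h(x-1)$. By (\ref{star}) such an $x$ exists. The number of such $x$ modulo $n$ equals the number of breaks of any of the resulting arches. Counting pairs $(v,x)$ with weight $P(v)$ divided by this number, we obtain
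\[
n\,w(n,ns)=\sum_{v\in\mathcal B}P(v)=n\sum_{v\ s\mbox{\scriptsize-arch},\ |v|=n}\frac{P(v)}{r(v)} .
\]
Comparison with (\ref{log}) finishes the proof.\QED

\subsection{Renewal structure.}
Let $F=F_{\hat1+\omega}$ and $V(x)=F(x+1)-F(x)$, so that $V(x)-V(x-1)=1-\omega(x)$. Let $X(s)$ be the smallest minimizer of $F(x)-sx$. The sites $Z_k=X(k)$, $k\in\Z$, are called {\it cuts}. Adding an affine function with integer coefficients to $F$ only relabels them, so the set of cuts is a translation covariant function of $\omega$.

At $Z_k$ the first inequality in (\ref{star}) is strict. Hence $V(Z_k-1)=k-1$, $V(Z_k)=k$ and $\omega(Z_k)=0$. It follows that $z$ is a cut if and only if both of the following events occur:
\begin{align*}
L(z):&\quad F(x)-F(z)>(V(z-1)+1)(x-z)\ \mbox{ for all }x<z;\\
R(z):&\quad \omega(z)=0\ \mbox{ and }\ F(x)-F(z)\geq V(z)(x-z)\ \mbox{ for all }x>z.
\end{align*}
The event $L(z)$ depends only on $(\omega(x))_{x<z}$, and $R(z)$ only on $(\omega(x))_{x\geq z}$.

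Let $\mathcal W$ be the set of words $0\,v^1\cdots v^r$, $r\geq0$, consisting of a zero followed by nonempty arches with slopes $0\leq s_1<\cdots<s_r<1$. We write $\omega[z,z')$ for the word $(\omega(z),\ldots,\omega(z'-1))$.

\begin{lemma}\label{renewal}
Each word of $\mathcal W$ has a unique factorization of this form. Given that the origin is a cut, the words $\omega[Z_k,Z_{k+1})$, $k\in\Z$, are i.i.d., with law $P(v)$, $v\in\mathcal W$.
\end{lemma}
{\bf Proof:} In the first two steps we translate, and subtract an affine function with integer coefficients, so that the word considered starts at $0$ and $F(0)=F(1)=0$.

{\it Step 1: the word between two consecutive cuts belongs to $\mathcal W$.} The cuts are now $0=Z_0$ and $Z_1$. The greatest real convex minorant of $F$ has slopes in $[0,1)$ on $[0,Z_1]$, and its first face has slope zero and contains $[0,1]$. Each of its vertices $x\in(0,Z_1]$ minimizes $F(x)-sx$ for some $s\in(0,1)$, so $V(x-1)=0$ by (\ref{star}). Also $V(0)=0$. Cutting the word at $1$ and at these vertices thus produces a zero followed by arches of increasing slopes.

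{\it Step 2: if $\omega[0,z)\in\mathcal W$, then $L(0)$ implies $L(z)$, and $R(z)$ implies $R(0)$.} The broken line through the values of $F$ at the endpoints of the factors is convex, has slopes in $[0,1)$, and lies below $F$. It is therefore the convex minorant of $F$ on $[0,z]$, which shows that the factorization is unique. We also get $V(-1)=-1$, $V(z-1)=0$, $F\geq0$ on $[0,z]$, and
\[
F(x)-x>F(z)-z\qquad\mbox{for }0\leq x<z .
\]
On $L(0)$ we have $F(x)>0$ for $x<0$, so that $F(x)-x>0>F(z)-z$ there too. This is $L(z)$. On $R(z)$ we have $V(z)=1$ and $F(x)\geq F(z)+x-z\geq0$ for $x>z$. This gives $R(0)$.

{\it Step 3.} Let $z_0<\cdots<z_r$. By Steps 1 and 2, these sites are consecutive cuts if and only if all words $\omega[z_i,z_{i+1})$ belong to $\mathcal W$ and $L(z_0)$ and $R(z_r)$ occur. (They are consecutive because then $V(z_{i+1})=V(z_i)+1$.) These conditions involve disjoint sets of sites. So the probability that the origin is a cut, and that finitely many adjacent words on its two sides take prescribed values in $\mathcal W$, is $\PP(L(0))\PP(R(0))$ times the product of the weights of these words. Finally, $\PP(L(0))\PP(R(0))$ is the probability that the origin is a cut. It is positive by translation invariance, since cuts exist.\QED

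{\bf Proof of Theorem \ref{law}:} Let $\ell_k(s)$ be the length of the $s$-arch in $\omega[Z_k,Z_{k+1})$, or zero if there is none. Condition on the origin being a cut. By Lemma \ref{renewal}, for every finitely supported family $(n_s)$,
\[
\PP\big(\ell_k(s)=n_s\mbox{ for all }s\big)=\PP(\omega(0)=0)\prod_s\,[y^{n_s}]\,\Phi_s(y).
\]
Summation gives $\PP(\omega(0)=0)\prod_s\Phi_s(1)=1$. Thus the $\ell_k(s)$ are independent, with generating functions $\Phi_s(y)/\Phi_s(1)$. By Lemma \ref{cyclic} we may write
\begin{equation}\label{ell}
\ell_k(s)=\sum_{n:\,ns\in\Z}n\,\Pi_k(n,ns).
\end{equation}

The convex function $F^*$ has derivative $X(s)$ almost everywhere, and $X(k+s)=Z_k+1+\sum_{s'<s}\ell_k(s')$ for $0<s\le1$. By (\ref{holes}), $Y_k=\int_0^1X(k+s)\,ds$. Hence
\begin{equation}\label{YZ}
Y_k=Z_k+1+\sum_s(1-s)\ell_k(s),\qquad Z_{k+1}=Z_k+1+\sum_s\ell_k(s).
\end{equation}
So $Y_{k+1}-Y_k=1+\sum_s s\,\ell_k(s)+\sum_s(1-s)\ell_{k+1}(s)$, which by (\ref{ell}) is (\ref{gaps}).

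We still have to condition on a hole instead of a cut. The pairing of $Z_k$ with $Y_k$ is a translation covariant bijection between cuts and holes. Let $H$ be an event concerning the gaps as seen from a hole. Summing over the position of the partner and using translation invariance,
\[
\PP(0\mbox{ is a hole and $H$ holds at }0)=\PP(0\mbox{ is a cut and $H$ holds at its partner}).
\]
The two conditionings therefore give the same law to the gaps.

For (\ref{wrho}) take $\omega=\eta-1+N_t$. Condition on $\eta$ and on the number of grains added in $[1,n]$. If this number is positive, the positions of the grains are independent and uniform, so the second sum in (\ref{wnj}) is uniform modulo $n$. If it is zero, the first sum equals $n$ only when $\omega\equiv1$ on $[1,n]$. This event has probability $q^n$, and on it the second sum vanishes.\QED

\subsection{Critical behaviour.}
For the process started from $\hat1$, the means (\ref{wrho}) do not depend on $j$:
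\begin{equation}\label{wn}
w(n,j)=w_n=\frac{n^{n-2}}{n!}\,(te^{-t})^n .
\end{equation}

\begin{corollary}
Let $\eta=\hat1$ and $t<1$.
\begin{enumerate}
\item $\PP(\eta_t(0)=\eta_t(1)=1)=(1-t)\,e^{-t-t^2/2}$.
\item The expected number of topplings caused by adding one grain to $\eta_t$ at the origin is
\[
\frac1{4(1-t)^4}-\frac1{12(1-t)^3}+\frac t4-\frac16 .
\]
\item As $t\uparrow1$, the gaps seen from a hole converge in law to (\ref{gaps}) with the means (\ref{wn}) at $t=1$. For this limit, as $a\to\infty$,
\[
\PP(g_0>a)\sim\frac{8}{3\sqrt{2\pi}}\,a^{-1/2}.
\]
\item Let $\epsilon=1-t$. Given that the origin is a hole, let $Y'_k$ be the $k$-th hole to its right. As $\epsilon\downarrow0$, the finite dimensional distributions of $(\epsilon^2\,Y'_{\lfloor s/\epsilon\rfloor})_{s\geq0}$ converge to those of the inverse Gaussian subordinator with Laplace exponent $\sqrt{1+2\lambda}-1$.
\end{enumerate}
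\end{corollary}
{\bf Proof:} Put $M_k=\sum_nn^kw_n$. The classical identity for the generating function of rooted trees gives $M_1=t$ for $t\leq1$. Termwise differentiation gives $M_{k+1}=\frac t{1-t}\,\frac{dM_k}{dt}$. Hence
\[
M_0=t-\frac{t^2}2,\qquad M_2=\frac t{1-t},\qquad M_3=\frac t{(1-t)^3},\qquad M_4=\frac{t(1+2t)}{(1-t)^5}.
\]

1. The density of holes is $1-t$. By (\ref{gaps}), $\PP(g_0=1)=\exp(-\sum_n(2n-1)w_n)=\exp(M_0-2M_1)$.

2. A grain added at distance $a$ from the left end of a gap of length $g$ causes $a(g-a)$ topplings. The required expectation is thus $(1-t)\,\E(g_0^3-g_0)/6$. By (\ref{gaps}) the first three cumulants of $g_0$ are
\[
\kappa_1=1+M_2,\qquad\kappa_2=(2M_3+M_1)/3,\qquad\kappa_3=(M_4+M_2)/2 .
\]
Substitute these in $\E g_0^3=\kappa_3+3\kappa_2\kappa_1+\kappa_1^3$.

3. Each $w_n$ increases with $t$, and $\sum_nnw_n=1$ at $t=1$. So the Poisson variables converge under the monotone coupling, and the limiting sums (\ref{gaps}) are finite. At $t=1$ we have $w_n\sim(2\pi)^{-1/2}n^{-5/2}$. The variable $g_0-1$ is compound Poisson, and its jump measure gives $(a,\infty)$ a mass asymptotic to
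\[
2\sum_{n>a}(n-a)w_n\sim\frac{8}{3\sqrt{2\pi}}\,a^{-1/2}.
\]
A compound Poisson law whose jump measure has a regularly varying tail has the same tail asymptotics.

4. We may condition on a cut at the origin and consider $Y_k-Y_0$. By (\ref{ell}) and (\ref{YZ}) the increments $Z_{k+1}-Z_k$ are i.i.d., with
\[
-\frac1\epsilon\log\E\, e^{-\lambda\epsilon^2(Z_1-Z_0)}=\lambda\epsilon+\frac1\epsilon\sum_nnw_n(1-e^{-\lambda\epsilon^2n}).
\]
By Stirling's formula $nw_n$ is at most $(2\pi n^3)^{-1/2}(te^{1-t})^n$, and the ratio of the two tends to one as $n\to\infty$, uniformly in $t$. Also $te^{1-t}=\exp(-\epsilon^2/2+O(\epsilon^3))$. By dominated convergence the right side tends to
\[
\int_0^\infty(1-e^{-\lambda y})\,\frac{e^{-y/2}}{\sqrt{2\pi y^3}}\,dy=\sqrt{1+2\lambda}-1 .
\]
This proves the statement for the cuts. It carries over to the holes because $Z_k<Y_k\leq Z_{k+1}$, and the law of $Z_1-Z_0$ is tight as $t\uparrow1$.\QED

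{\bf Remark.} The mean gap is $\epsilon^{-1}$, whereas the natural length scale is $\epsilon^{-2}$. Just before absorption the holes are thus strongly clustered.

\section{Higher dimensions.}
We now consider $\Z^d$, with stable heights $1,\ldots,2d$ and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. Let $\eta^n_t$ be the FVSP in the cube $\Lambda_n=[-n,n]^d$, started from the restriction of a stable configuration $\eta$ and extended by ones. Its stationary measures $\mu_n$ converge weakly to a measure $\mu$ \cite{AJ}. We make no claim that the law of $\eta_t^n$ converges, and we let $\nu_t$ denote any of its weak limit points as $n\to\infty$. In one dimension $\nu_t=\mu$ for $t\geq1$, by Lemma \ref{limit} and Theorem \ref{absorption}. The expectation stated after Theorem 5.1 of \cite{MRSV} is that equilibrium is also reached in a finite time when $d\geq2$.

\begin{theorem}\label{highd}
Let $d\geq2$. There are $\gamma>0$ and a continuous function $\chi$ of modulus one such that $\mu(\chi)=0$, while $|\nu_t(\chi)|=e^{-\gamma t}$ for every $\eta$ and every $t\geq0$. Moreover, for every $\eta$ and all $s\neq t$, the measures $\nu_s$, $\nu_t$ and $\mu$ are mutually singular.
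\end{theorem}

Let $\mathcal H$ be the set of $\psi:\Z^d\to\R$ such that $\Delta\psi$ is integer-valued and $\psi(x)=O(|x|^{-d-1})$. It is a translation invariant additive group. Summable functions with integer Laplacian are classified in \cite{SV}, and were used in \cite{HJL} to study mixing on the torus. We need only one of them.

\begin{lemma}\label{xi}
If $d\geq2$, there is a $\xi\in\mathcal H$ which is not integer-valued. For $z\neq z'$, the function $\xi(\cdot-z)-\xi(\cdot-z')$ is not integer-valued either.
\end{lemma}
{\bf Proof:} Define $\xi$ by its Fourier transform
\[
\hat\xi(k)=\frac{(1-e^{ik_1})^{d+4}}{\sum_{j=1}^d(2-2\cos k_j)} .
\]
Derivatives of order $r$ are $O(|k|^{d+2-r})$ near the origin, so $\hat\xi$ is of class $C^{d+1}$ on the torus. Thus $\xi$ has the required decay. It is real, and $\Delta\xi$ is integer-valued. If $\xi$ were integer-valued, it would have finite support, and the Laurent polynomial $\sum_j(2-y_j-y_j^{-1})$ would divide $(1-y_1)^{d+4}$. But at $y=(-1,3+2\sqrt2,1,\ldots,1)$ the first vanishes and the second does not. Finally, if $\xi(\cdot-z)-\xi(\cdot-z')$ were integer-valued, summation along rays in the direction $z-z'$ would show that $\xi$ is too.\QED

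{\bf Proof of Theorem \ref{highd}:} For summable $\psi$ put
\[
\chi_\psi(\zeta)=\exp\Big(2\pi i\sum_x\psi(x)\zeta(x)\Big),\qquad E_t(\psi)=\exp\Big(t\sum_x(e^{2\pi i\psi(x)}-1)\Big).
\]
For $\psi\in\mathcal H$, let $\psi_n$ vanish outside $\Lambda_n$ and satisfy $\Delta\psi_n=\Delta\psi$ in $\Lambda_n$. By the maximum principle, $\psi_n-\psi=O(n^{-d-1})$ uniformly on $\Lambda_n$. So $\psi_n\to\psi$ in $\ell^1$, and $\chi_{\psi_n}\to\chi_\psi$ uniformly on stable configurations. A toppling at $y\in\Lambda_n$ changes $\sum_x\psi_n(x)\zeta(x)$ by the integer $\Delta\psi_n(y)$. Therefore
\[
\E\,\chi_{\psi_n}(\eta_t^n)=\E\,\chi_{\psi_n}(\eta+N_t)=\chi_{\psi_n}(\eta)\,E_t(\psi_n).
\]
We pass to the limit, first for fixed $\eta$ and then after integrating against $\mu_n$. This gives
\begin{equation}\label{char}
\nu_t(\chi_\psi)=\chi_\psi(\eta)\,E_t(\psi),\qquad\mu(\chi_\psi)=\mu(\chi_\psi)\,E_t(\psi).
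\end{equation}
Hence $\mu(\chi_\psi)=0$ unless $\psi$ is integer-valued. The first statement follows with $\chi=\chi_\xi$ and $\gamma=\sum_x(1-\cos2\pi\xi(x))$.

For the second, put $J_z(\zeta)=\chi_{\xi(\cdot-z)}(\zeta-\eta)$ and $\bar J_m=|\Lambda_m|^{-1}\sum_{z\in\Lambda_m}J_z$. By Lemma \ref{xi} and (\ref{char}) the $J_z$ are orthonormal in $L^2(\mu)$, so $\bar J_m\to0$ in $L^2(\mu)$. Under $\nu_t$ each $J_z$ has mean $E_t(\xi)$. With $a=e^{2\pi i\xi}-1\in\ell^1$, (\ref{char}) shows that the covariance of $J_z$ and $J_{z'}$ is
\[
e^{-2\gamma t}\Big[\exp\Big(t\sum_xa(x-z)\overline{a(x-z')}\Big)-1\Big].
\]
This tends to zero as $|z-z'|\to\infty$, so $\bar J_m\to E_t(\xi)$ in $L^2(\nu_t)$. Along a common subsequence, $\bar J_m$ thus converges almost surely under $\nu_s$, $\nu_t$ and $\mu$, to constants of modulus $e^{-\gamma s}$, $e^{-\gamma t}$ and $0$ respectively. The three measures are carried by disjoint sets.\QED

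\end{document}
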